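\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The minimal volume of varieties fibred by curves over a simple abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\hA}{{\widehat A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
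\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex projective $n$-fold of general type whose
Albanese image has dimension $n-1$. We show that $\vol(X)\ge n!$ if the
Albanese variety of $X$ is simple. For every $n\ge 2$ the value $n!$ is
attained by a fibration in curves of genus 2.
\end{abstract}
\maketitle

\section{\bf Introduction}
All varieties are defined over $\bC$.

This paper is about lower bounds for the canonical volume
$\vol(X):=\vol(K_X)$ of an irregular smooth projective variety $X$ of
general type.

By Hacon-M$^{\rm c}$Kernan \cite{HM}, Takayama \cite{Tak} and Tsuji
\cite{Ts}, the volume has a positive lower bound in each dimension $n$.
Few classes of varieties are known for which the best bound can be
computed for all $n$. Z. Jiang \cite{Jia} proved that it equals $2\,n!$
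for varieties of maximal Albanese dimension, and he raised the problem
of bounding the volume of other irregular varieties. The next class is
that of {\it Albanese fibre dimension one}: the Albanese image has
dimension $n-1$, and the components of a general Albanese fibre are
curves of some genus $g\ge 2$. For this class the following is known.
\begin{itemize}
\item If $n=2$, then $\vol(X)\ge 2\chi(\omega_X)\ge 2$ (Bombieri
\cite{Bom}). The value 2 occurs for surfaces with $p_g=q=1$ (see
Catanese \cite{Cat}).

\item For all $n$ one has $\vol(X)\ge 2(n-1)!\,\chi(\omega_X)$ (see
Barja \cite{Bar} and T. Zhang \cite{Zh2}). More precisely, Zhang
\cite{Zh2} proved
$$\vol(X)\ge 2\,n!\,\frac{g-1}{g+n-2}\,\chi(\omega_X).$$

\item For every $n\ge 3$ there are examples with
$\vol(X)<n!\,\chi(\omega_X)$ (Y. Hu and Zhang, see \cite{Zh2}).

\item Jiang \cite{Jia} extended such inequalities to Albanese fibres of
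higher dimension. For 3-folds he also bounded the volume when
$\chi(\omega_X)$ is not positive.
\end{itemize}

For $g=2$ and $\chi(\omega_X)=1$ the inequalities above give
$\vol(X)\ge 2(n-1)!$. We find the exact minimum when the Albanese
variety is simple.

\begin{thm}\label{main} Let $X$ be a smooth projective variety of general
type, of dimension $n\ge 2$ and of Albanese fibre dimension one. If the
Albanese variety of $X$ is simple, then
$$\vol(X)\ge n!.$$
\end{thm}

The bound is reached in every dimension. For $n=2$ the next example
gives the surfaces of \cite{Cat}.

\begin{exmp}\label{ex} Let $(T,\Theta)$ be a simple abelian variety of
dimension $n-1$ with an ample line bundle of type $(1,\dots,1,2)$. The
group $K\cong(\bZ/2)^2$ of translations preserving $\Theta$ acts on the
pencil $|\Theta|\cong\bP^1$. The bundle $\Theta\boxtimes\cO(3)$ descends
to a line bundle $\mathcal L$ on $(T\times\bP^1)/K$. Let $X$ be the
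double cover branched along a general member of $|2\mathcal L|$. Then
$X$ is smooth, $K_X$ is ample and $K_X^n=n!$. The Albanese map of $X$ is
a fibration in curves of genus 2 over $T/K$. We verify these assertions
in \ref{verify}.
\end{exmp}

The main step of the proof does not need simplicity. It gives the
following.

\begin{cor}\label{cor} Let $X$ be a smooth projective $n$-fold of general
type and of Albanese fibre dimension one, $n\ge2$. Assume that $K_X$ moves
on the Albanese fibres (Definition \ref{moves}). Then $\vol(X)\ge n!/2$.
If moreover $h^0(\omega_X\otimes P)\ge 2$ for general $P\in\Pic^0(X)$,
then $\vol(X)\ge n!$.
\end{cor}

In view of the examples of Hu and Zhang, one cannot prove Theorem
\ref{main} through an inequality $\vol(X)\ge n!\,\chi(\omega_X)$. What we
use is integrality: a nonzero space of sections has dimension at least
one. We pass to abelian covers of degree $N\gg0$, as in Pardini's proof
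of the Severi inequality \cite{Par}. On such a cover the sections
restrict with rank at least about $N$ to a multisection of bounded degree. We
then vary a monomial valuation until two disjoint sets of slices of the
Okounkov body both have volume about $N$ or more. If no suitable
multisection exists, a variance estimate for divisors on a fibre is used
instead. This settles the case $\chi(\omega_X)\ge2$. The case
$\chi(\omega_X)=1$ is treated with the Fourier-Mukai transform and Xiao's
method \cite{Xiao}. We do not settle the problem for arbitrary Albanese
varieties; see \ref{final}.

\section{\bf Notation and set up}

Let $X$ be a smooth projective variety of dimension $n\ge2$ with Albanese
map $a:X\to A$. Set $k:=n-1$, $q:=\dim A$ and $\hA:=\Pic^0(A)$. We assume
$\dim a(X)=k$. The symbol $\equiv$ denotes numerical equivalence. Line
bundles are often written additively.

\begin{setup}\label{fib}{\bf The Albanese fibration.}
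Volumes and spaces of sections do not change under birational pull-back.
After a modification we may therefore factor $a$ as
$$X\overset{f}\longrightarrow Y\longrightarrow A,$$
where $Y$ is smooth of dimension $k$ and $f$ has connected fibres. We
assume that a general fibre $C$ of $f$ has genus $g\ge2$.

Fix $k$ holomorphic 1-forms on $A$ whose pull-backs to $Y$ are generically
independent. Let $Y^\circ\subset Y$ be a dense open set on which they are
independent and over which $f$ is smooth.
\end{setup}

\begin{defn}\label{moves} For a line bundle $L$ on $X$, the {\it
continuous rank} (see \cite{Bar,BPS}) is
$h^0_a(L):=\min_{P\in\hA}h^0(X,L\otimes P)$. Let $U\subset\hA$ be the open
set where the minimum is attained. Each $P$ is trivial on $C$. We say that
$L$ {\it moves on the Albanese fibres} if the restrictions to $C$ of the
spaces $H^0(X,L\otimes P)$, $P\in U$, span a subspace of $H^0(C,L|_C)$ of
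dimension at least 2.
\end{defn}

\begin{setup}\label{cover}{\bf Abelian covers.}
Let $d$ be a prime and $N:=d^{2q}$. Base change by multiplication by $d$
on $A$ gives $X_d\to Y_d\to A$ and a connected \'etale Galois cover
$\mu:X_d\to X$ with group $G:=A[d]$ of order $N$. Write $L_d:=\mu^*L$.
Then
$$H^0(X_d,L_d)=\bigoplus_{P\in\hA[d]}H^0(X,L\otimes P),$$
and the summands are the eigenspaces of $G$. For a line bundle $H$ on $A$,
let $H_d$ be its pull-back by $X_d\to A$. Since $\mu^*a^*H\equiv d^2H_d$,
we have
\begin{equation}\label{scale}
\vol(L_d+2H_d)=N\cdot\vol(L+2d^{-2}a^*H).
\end{equation}
\end{setup}

\begin{setup}\label{lead}{\bf Leading terms.}
Let $y\in Y_d$ lie over $Y^\circ$, and let $C_y$ be the fibre over $y$.
Integrating the forms of \ref{fib} gives analytic coordinates
$t=(t_1,\dots,t_k)$ centred at $y$. They are compatible with the action of
$G$. A small change of the centre changes them by a translation.

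Fix real numbers $\omega_1,\dots,\omega_k\in[1,2]$ which are linearly
independent over $\bQ$, and give $t^\gamma$ the weight $\omega\cdot\gamma$.
Expand a nonzero section $\sigma$ of a line bundle $M$ on $X_d$ in powers of
$t$ along $C_y$. There is a unique term $\bar\sigma\,t^\gamma$ of lowest
weight. We call $\gamma\in\bN^k$ the {\it leading exponent} and
$\bar\sigma\in H^0(C_y,M|_{C_y})$ the {\it leading coefficient} of $\sigma$.

Let $V\subset H^0(X_d,M)$ be a subspace. The leading coefficients of the
elements of $V$ with leading exponent $\gamma$, together with 0, form a
vector space $V_\gamma=V_\gamma(y)$. One has
$\sum_\gamma\dim V_\gamma=\dim V$. The vector fields $\partial/\partial t_i$
are algebraic. So over a dense open subset of $Y_d$ the spaces $V_\gamma(y)$
are the fibres of algebraic subbundles of the direct image of $M$.
\end{setup}

\begin{setup}\label{ok}{\bf Okounkov bodies.}
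Complete $t$ to coordinates $(t,z)$ at a point $x\in C_y$. We will order the
exponents $(\gamma,j)\in\bN^k\times\bN$ of the monomials $t^\gamma z^j$ first
by $\omega\cdot\gamma+sj$, for a fixed $s\ge0$, and then by $j$. Taking the
smallest exponent defines a valuation $\nu$ with value group $\bZ^n$. For a
big line bundle $M$, let $\Delta(M)\subset\bR^n$ be the closed convex hull of
the points $\nu(\sigma)/m$, where $0\ne\sigma\in H^0(mM)$. It is compact and
$$\vol(M)=n!\cdot\vol_{\bR^n}\Delta(M).$$
See \cite{LM,KK}, and \cite{Bou} for arbitrary valuations of rational rank $n$.

For a compact convex set $\Delta\subset\bR^k\times\bR$, let $v_\Delta(j)$ be
the $k$-dimensional volume of its slice at height $j$. By the Brunn-Minkowski
inequality $v_\Delta$ is log-concave. If $\Delta$ contains
$(\gamma+[0,1]^k)\times\{j\}$ for $m$ different $\gamma\in\bZ^k$, then
$v_\Delta(j)\ge m$.
\end{setup}

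\section{\bf A technical theorem}

The result of this section holds for any line bundle and any Albanese
variety. Corollary \ref{cor} is the case $L=K_X$.

\begin{thm}\label{Key} Keep the notation of \ref{fib}. If a line bundle $L$
on $X$ moves on the Albanese fibres, then
$$\vol(L)\ge n!\cdot\min\Big\{1,\ \frac{h^0_a(L)}{2}\Big\}.$$
\end{thm}

\begin{setup}\label{ass}{\bf Assumptions.}
Set $h:=h^0_a(L)$. Consider the largest effective divisor, with all
components dominating $Y$, which is contained in every member of
$|L\otimes P|$ for every $P\in U$. Subtracting it from $L$ does not change the
spaces $H^0(L\otimes P)$, $P\in U$, and does not increase the volume. So we
keep the same $U$, shrink $Y^\circ$, and assume:
\begin{itemize}
\item[(i)] The sections of the bundles $L\otimes P$, $P\in U$, have no common
zero over $Y^\circ$.
\end{itemize}
Put $\delta:=L\cdot C$. Since $g\ge2$, the Riemann-Roch and Clifford theorems
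give:
\begin{itemize}
\item[(ii)] Either $\delta\ge4$, or $\delta\in\{2,3\}$ and $|L|_C|$ is a base
point free pencil.
\end{itemize}
Fix an ample line bundle $H$ on $A$ which generates jets of order
$2\max\{\delta,k\}$ at every point. It does not depend on $d$. Since
$1\le\omega_i\le2$, the following holds for all $d$ and $y$:
\begin{itemize}
\item[(iii)] For each $\beta\in\bN^k$ with $|\beta|\le\max\{\delta,k\}$ there
is a section $\theta_\beta$ of $H_d$, pulled back from $Y_d$, whose term of
lowest weight at $y$ is $t^\beta$.
\end{itemize}
Set $M:=L_d+2H_d$. The bundle $L_d$ is pseudo-effective and big over $Y_d$,
and $H_d$ is the pull-back of a big line bundle on $Y_d$. Hence $M$ is big.
\end{setup}

We need three lemmas. The first one is about slices of convex bodies.

\begin{lem}\label{logc} Let $v:\bR\to[0,\infty)$ be log-concave with bounded
support. Put $I:=\int v$ and $v_j:=v(j)$ for $j\in\bZ$.

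(1) $I\ge\sum_jv_j-\max_jv_j$.

(2) Suppose that there is a probability distribution $(p_j)$ on $\bZ$ with
$p_j\le v_j$ and with variance at least $\frac12$. Then $I\ge\frac12$.
\end{lem}

\begin{proof}
(1) The sequence $(v_j)$ is unimodal, and $v\ge\min\{v_j,v_{j+1}\}$ on
$[j,j+1]$. Sum over $j$.

(2) Suppose $I<\frac12$. We may assume that $v_0$ is the largest $v_j$ and
that $v_1\ge v_{-1}$. Then $v_1>0$, since the variance is not 0. For $j\ne0$
with $v_j>0$, let $j'$ be the neighbour of $j$ closer to 0, and put
$r_j:=v_j/v_{j'}$. By log-concavity these ratios do not increase as $j$ moves
away from 0. In particular $r_j\le r:=r_1\le1$.

For $0<x\le1$ set
$$\lambda(x):=\int_0^1x^u\,du,\qquad \eta(x):=\frac{\lambda(x)}x,\qquad
\kappa(x):=1+x-2\lambda(x).$$
The function $\lambda$ increases. The functions $\eta(x)=\int_0^1x^{-u}du$ and
$\kappa(x)=\int_0^1(1-x^u)(1-x^{1-u})du$ decrease. From
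$\lambda(x)=(1-x)/\log(1/x)$ we get
$$\lambda(\tfrac15)>0.497,\quad\kappa(\tfrac15)<0.206,\quad
\eta(\tfrac14)>2.15,\quad\kappa(\tfrac14)<0.17.$$
Log-concavity on the interval between $j'$ and $j$ gives
\begin{equation}\label{Ieta}
I\ge\sum_{j\ne0}\eta(r_j)v_j.
\end{equation}

Assume first $r\le\frac15$. The tails $T_j:=\sum_{i\ge j}v_i$ satisfy
$T_{j+1}\le T_j/5$ for $j\ge1$. So
$$\sum_{j\ge1}j^2v_j=\sum_{j\ge1}(2j-1)T_j\le\tfrac{15}8T_1,$$
and similarly on the negative side. By (\ref{Ieta}) the variance is at most
$\sum j^2v_j\le2\sum_{j\ne0}v_j\le I<\frac12$, a contradiction.

Assume now $r>\frac15$. Then $v_0\le I/\lambda(r)<1.01$. Since
$2I<1\le\sum v_j$, the inequality (\ref{Ieta}) gives
\begin{equation}\label{rest}
\sum_{j\ne0,1}(2\eta(r_j)-1)v_j<\kappa(r)v_0.
\end{equation}
Suppose $r_j\ge\frac14$ for $j=2$ or $j=-1$. Then $r\ge\frac14$, and the
corresponding term on the left is
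$(1-\kappa(r_j))v_{j'}>0.83\,v_0/4>\kappa(r)v_0$. This is impossible. Hence
$r_j<\frac14$ for all $j\ne0,1$, and (\ref{rest}) yields
$$\sum_{j\ne0,1}v_j<\frac{0.206\cdot1.01}{3.3}<0.064.$$
Summing by parts as before, we get
$$\sum_jj(j-1)v_j\le\frac2{(1-\frac14)^2}\sum_{j\ne0,1}v_j<\frac14.$$
So the variance is at most
$\sum(j-\frac12)^2p_j=\frac14+\sum j(j-1)p_j<\frac12$. This is again a
contradiction.
\end{proof}

The second lemma allows us to count zeros on a finite subset of a fibre, even
though this count is not a valuation.

\begin{lem}\label{width} Let $y\in Y_d$ be general, and let $E\subset C_y$ be
any finite set. To each nonzero $\sigma\in H^0(M)$ attach the point
$(\gamma,j_E(\sigma))$, where $\gamma$ is its leading exponent and
$$j_E(\sigma):=\sum_{p\in E}\ord_p\bar\sigma.$$
Let $\Delta_E$ be the convex hull of these points. Then
$\vol(M)\ge n!\cdot\vol_{\bR^n}\Delta_E$.
\end{lem}

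\begin{proof}
Take any $x\in C_y$ and form $\Delta(M)$ with $s=0$, so that
$\nu(\sigma)=(\gamma,\ord_x\bar\sigma)$. We compare the fibres of $\Delta(M)$
and of the lattice polytope $\Delta_E$ over $\bR^k$.

Let $u\in\bQ^k$, and suppose that the fibre of $\Delta_E$ over $u$ is
$[\alpha,\alpha']$ with $\alpha<\alpha'$. Both $\gamma$ and $j_E$ are additive
on products. So for some $m>0$ there are $\sigma,\tau\in H^0(mM)$ with leading
exponent $mu$ such that $j_E(\sigma)=m\alpha$ and $j_E(\tau)=m\alpha'$. The
rational function $\varphi:=\bar\tau/\bar\sigma$ on $C_y$ then has degree
$e\ge m(\alpha'-\alpha)$.

As $M$ is big and $y$ is general, some multiple of $M$ maps $C_y$ birationally.
Hence there are sections $\zeta_1,\dots,\zeta_e$ of some $m_1M$ whose
restrictions to $C_y$ are linearly independent over $\bC(\varphi)$. For $l>0$,
the $e(l+1)$ sections $\zeta_i\sigma^{l-c}\tau^c$, $0\le c\le l$, have leading
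exponent $lmu$ and linearly independent leading coefficients. The span of these
coefficients has $e(l+1)$ different vanishing orders at $x$. So the fibre of
$\Delta(M)$ over $lmu/(m_1+lm)$ has length at least $el/(m_1+lm)$.

Let $l\to\infty$. By compactness the fibre of $\Delta(M)$ over $u$ has length at
least $\alpha'-\alpha$. The same comparison follows for all $u$ in the interior
of the projection of $\Delta_E$. Now integrate over $u$.
\end{proof}

For the third lemma take $s>0$ and coordinates $(t,z)$ as in \ref{ok}. Give
$t^\gamma z^j$ the weight $\omega\cdot\gamma+sj$, and let ${\rm in}_s(\sigma)$ be
the sum of the terms of lowest weight of a section $\sigma$. It may contain
several monomials. We separate them by differentiating in the direction of a
moving point, an idea which comes from Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\begin{lem}\label{isolate} Let $V\subset H^0(L_d)$ be a subspace, and let
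$\Sigma\subset X_d$ be a prime divisor dominating $Y_d$. Every dense open subset
of $\Sigma$ contains a point $x$, with coordinates $(t,z)$ in which
$\Sigma=\{z=0\}$, that has the following property. If $s>0$, $\sigma\in V$ and
$t^\gamma z^j$ occurs in ${\rm in}_s(\sigma)$, then
$t^\gamma z^j={\rm in}_s(\sigma')$ for some $\sigma'\in H^0(L_d+H_d)$.
\end{lem}

\begin{proof}
If $s\notin\sum\bQ\omega_i$, then ${\rm in}_s(\sigma)$ has one term, and a
multiple of $\theta_0\sigma$ will do. So only countably many $s$ matter.

Start at a general point of $\Sigma$, where $\Sigma\to Y_d$ is \'etale. Fix there
an equation $z$ of $\Sigma$ and a trivialization of $L_d$. The coordinates at a
nearby point $(\tau,0)$ are $(t-\tau,z)$. The elements of $V$ of weight at least
$w$ at that point form the kernel of a finite matrix which is holomorphic in
$\tau$. Only countably many matrices occur. We choose $x$ so that all of them have
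constant rank near $x$, and we move the origin to $x$.

Let $\sigma\in V$, and let $\Phi:={\rm in}_s(\sigma)$ have weight $w$. By the
choice of $x$ there is a holomorphic family $\sigma_\tau\in V$ with
$\sigma_0=\sigma$ such that $\sigma_\tau(t+\tau,z)$ only has terms of weight at
least $w$. Differentiate with respect to $\tau_i$ at 0 and write
$\partial_i:=\partial/\partial t_i$. We find $\dot\sigma\in V$ such that
$\dot\sigma+\partial_i\sigma$ has weight at least $w$. So either
$\partial_i\Phi=0$ or $\partial_i\Phi={\rm in}_s(-\dot\sigma)$. By induction, each
nonzero $\partial^\beta\Phi$ equals ${\rm in}_s(\sigma_\beta)$ for some
$\sigma_\beta\in V$.

Let $\gamma_0$ be the leading exponent of $\sigma$ and let
$j_0:=\ord_x\bar\sigma\le\delta$. A monomial of $\sigma$ with $j>j_0$ has larger
weight than $t^{\gamma_0}z^{j_0}$, so it does not occur in $\Phi$. Two different
monomials of $\Phi$ differ both in $j$ and in $\gamma$. Thus $\Phi$ has at most
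$\delta+1$ terms. By interpolation, there is a polynomial of degree at most
$\delta$ in $t_1\partial_1,\dots,t_k\partial_k$ which sends $\Phi$ to the given
monomial $t^\gamma z^j$. Write this operator as
$\sum_{|\beta|\le\delta}c_\beta t^\beta\partial^\beta$, and take
$$\sigma':=\sum_{\partial^\beta\Phi\ne0}c_\beta\theta_\beta\sigma_\beta.$$
All nonzero summands have weight $w$, and their initial forms add up to
$t^\gamma z^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Key}]
Fix a small $\varepsilon>0$. For $x\in X$ over $Y^\circ$, let $Z_x\subset\hA$
consist of $\hA\setminus U$ and of those $P\in U$ for which $x$ is a base point of
$|L\otimes P|$. By cohomology and base change, the $Z_x$ are fibres of a closed
subset of $X\times\hA$. By \ref{ass}(i) they are proper subsets of $\hA$. So there
is a very ample $H'$ on $\hA$ such that each $Z_x$ lies in a member of $|H'|$.
Intersect that member with the pull-backs, under multiplication by $d$, of $q-1$
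general members of $|H'|$ through 0. This shows that $Z_x$ contains at most
$d^{2q-2}(H')^q$ points of $\hA[d]$. Hence for all large primes $d$ we have
\begin{equation}\label{torsion}
\#(\hA[d]\setminus Z_x)\ge(1-\varepsilon)N\quad\text{for all $x$ over }Y^\circ.
\end{equation}
Fix a prime divisor $\Sigma_0\subset X$ dominating $Y$. We also require
$d>\deg(\Sigma_0/Y)$ and $d>\delta h/\varepsilon$. Set
$$V:=\bigoplus_{P\in U\cap\hA[d]}H^0(X,L\otimes P)\subset H^0(X_d,L_d),\qquad
D:=\dim V.$$
Then $V$ is $G$-stable and $(1-\varepsilon)hN\le D\le hN$. We will prove
\begin{equation}\label{goal}
\vol(M)\ge n!\,\rho,\qquad\text{where }
\rho:=\min\{(1-\varepsilon)N,\ \tfrac12D-\varepsilon N\}.
\end{equation}
By (\ref{scale}) and the continuity of the volume, the theorem follows on letting
$d\to\infty$ and then $\varepsilon\to0$.

For a point $p$ of a general fibre $C_y$ put
$$m(p):=\sum_\gamma\dim V_\gamma(-p),$$
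where $V_\gamma(-p)\subset V_\gamma$ is the subspace of sections vanishing at $p$.
Call $p$ {\it heavy} if $m(p)\ge D/2$. By \ref{lead}, the heavy points over a
suitable dense open subset of $Y_d$ form a $G$-stable constructible set.
\medskip

{\bf Case 1}. {\it A general fibre $C_y$ has no heavy point.}

We only consider those $\gamma$ with $e_\gamma:=\dim V_\gamma>0$. Let $B_\gamma$ be
the base divisor of $V_\gamma$, and let $R\subset C_y$ be the union of the supports
of the $B_\gamma$. Choose a general point $p_0\in C_y$. For $0\le i<e_\gamma$ the
space $V_\gamma(-ip_0)$ has dimension $e_\gamma-i$. Write its base divisor as
$B_\gamma+F_{\gamma,i}$. Then
$$0=F_{\gamma,0}<F_{\gamma,1}<\dots<F_{\gamma,e_\gamma-1}.$$
If $e_\gamma=2$, then $\deg F_{\gamma,1}\ge2$, because $C_y$ is not rational.

No $F_{\gamma,i}$ contains a point $p\in R$. Otherwise the space
$V_\gamma(-B_\gamma-p)$, of dimension $e_\gamma-1$, would contain a nonzero section
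vanishing to order $e_\gamma-1$ at the general point $p_0$. This does not happen in
characteristic 0.

Let $E_0$ be the union of the supports of all $F_{\gamma,i}$. Choose
$\sigma_{\gamma,i}\in V$ with leading exponent $\gamma$ and with leading coefficient
general in $V_\gamma(-ip_0)$. The divisor of this coefficient agrees with
$B_\gamma+F_{\gamma,i}$ on the finite set $R\cup E_0$.

We divide $R$ into {\it blocks}, using \ref{ass}(ii). If $\delta\ge4$, the blocks are
the points of $R$. If $\delta\le3$, each nonzero $B_\gamma$ is a member of the pencil
$|L|_{C_y}|$, and the blocks are the supports of these members. For a block $b$, let
$B_\gamma(b)$ be the degree of the part of $B_\gamma$ supported on $b$. When
$e_\gamma=1$ we have $\deg B_\gamma=\delta$, so in both situations
\begin{equation}\label{four}
\sum_bB_\gamma(b)^2\ge4\quad\text{if }e_\gamma=1.
\end{equation}

Choose numbers $\xi_b\in\{0,1\}$, and let $E$ be the union of $E_0$ and of the blocks
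with $\xi_b=1$. Then
$$J(\gamma,i):=j_E(\sigma_{\gamma,i})=\deg F_{\gamma,i}+\sum_b\xi_bB_\gamma(b).$$
Give the $D$ pairs $(\gamma,i)$ the uniform probability, and let $\pi$ be the
probability that $e_\gamma=1$. The variance of $J$ is the sum of two terms. The first
is the mean of the variance of $J$ for fixed $\gamma$. The second is the variance of
the mean of $J$ for fixed $\gamma$.

For fixed $\gamma$ the values of $J$ are distinct integers. Their variance is at least
1 if $e_\gamma=2$, and at least $\frac23$ if $e_\gamma\ge3$. So the first term is at
least $\frac12(1-\pi)$.

The second term has the form $\Var\big(c_\gamma+\sum_b(\xi_b-\frac12)B_\gamma(b)\big)$,
where $c_\gamma$ does not depend on $(\xi_b)$. Its average over all choices of $(\xi_b)$
is at least $\frac14\sum_b\Var(B_\gamma(b))$. Fix $b$ and a point $p\in b$. If
$B_\gamma(b)\ne0$, then $V_\gamma(-p)=V_\gamma$. As $p$ is not heavy, $B_\gamma(b)$ is
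nonzero with probability less than $\frac12$. By the Cauchy-Schwarz inequality,
$\Var(B_\gamma(b))$ is then at least half the mean of $B_\gamma(b)^2$. With
(\ref{four}), the average of the second term is at least $\frac12\pi$.

Therefore $\Var(J)\ge\frac12$ for some $E$. The sections
$\theta_0\theta_\beta\sigma_{\gamma,i}$ with $\beta\in\{0,1\}^k$ show that $\Delta_E$
contains $(\gamma+[0,1]^k)\times\{J(\gamma,i)\}$. The $D$ points
$(\gamma,J(\gamma,i))$ are distinct. So Lemma \ref{logc}(2) applies to
$v_{\Delta_E}/D$ and to the distribution of $J$. It gives
$\vol_{\bR^n}\Delta_E\ge D/2$. Now (\ref{goal}) follows from Lemma \ref{width}.
\medskip

{\bf Case 2}. {\it A general fibre has a heavy point.}

\begin{claim}\label{sigma} There is a $G$-stable prime divisor $\Sigma\subset X_d$,
dominating $Y_d$, whose general point $x$ satisfies $m(x)\ge\frac12D-\varepsilon N$.
\end{claim}

First let $\Sigma_1\subset X$ be any prime divisor dominating $Y$ with
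$\deg(\Sigma_1/Y)<d$. The group $G$ permutes the components of $\mu^{-1}(\Sigma_1)$
transitively. So their number is a power of $d$, and it divides $\deg(\Sigma_1/Y)$.
Hence $\mu^{-1}(\Sigma_1)$ is irreducible.

Put $m_0:=\sum(\dim V_\gamma-1)$, summed over the nonzero $V_\gamma$. Then $m(p)-m_0$
is the number of nonzero $V_\gamma$ which have $p$ as a base point. If
$m_0\ge\frac12D-\varepsilon N$, take $\Sigma:=\mu^{-1}(\Sigma_0)$. Otherwise each heavy
point is a base point of more than $\varepsilon N$ of these spaces. There are at most
$D$ such spaces, and each has at most $\delta$ base points. So a general fibre has at
most $\delta D/(\varepsilon N)\le\delta h/\varepsilon<d$ heavy points. Take a component
of the closure of the heavy locus which dominates $Y_d$, and let $\Sigma_1$ be its image
in $X$. The heavy locus is $G$-stable, so $\deg(\Sigma_1/Y)<d$. Thus
$\Sigma:=\mu^{-1}(\Sigma_1)$ proves the claim.
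\medskip

Choose a general $x\in\Sigma$ as in Lemma \ref{isolate}. For $s>0$, let $S(s)$ be the
set of exponents $(\gamma,j)$ occurring in ${\rm in}_s(\sigma)$ for some $\sigma\in V$.
Let $n_0(s)$ be the number of its elements with $j=0$, and $n_1(s)$ the number with
$j\ge1$. These numbers have four properties.

(a) $n_0(s)+n_1(s)\ge D\ge2\rho$. Indeed, the initial forms span a space of dimension
$D$.

(b) $n_1(s)\ge\rho$ for small $s$. Choose a basis of $V$ whose pairs
$(\gamma,\ord_x\bar\sigma)$ are distinct. Exactly $m(x)$ of these pairs have a positive
last entry. For small $s$ they are the exponents of the initial forms of the basis.

(c) $n_0(s)\ge\rho$ for large $s$. Restriction to the orbit $Gx\subset\Sigma$ is
$G$-equivariant. By (\ref{torsion}) it is nonzero on at least $(1-\varepsilon)N$
eigenspaces of $V$. As $\Sigma$ is irreducible, the series $\sigma(t,0)$, $\sigma\in V$,
span a space of dimension at least $(1-\varepsilon)N$. Choose that many sections for
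which these series have distinct lowest terms. For large $s$ those terms are the initial
forms of the sections.

(d) $n_0$ and $n_1$ are upper semicontinuous. The pairs $(\gamma,\ord_x\bar\sigma)$,
$0\ne\sigma\in V$, form a finite set. So for $s'$ near $s$ the weights of all nonzero
elements of $V$ are bounded, and only finitely many monomials can occur in their initial
forms. Strict inequalities between the $s$-weights of these monomials persist for $s'$
close to $s$. Hence $S(s')\subset S(s)$.

So $\{n_0\ge\rho\}$ and $\{n_1\ge\rho\}$ are nonempty closed sets which cover the
interval $(0,\infty)$. They have a common point $s$. Form $\Delta(M)$ with this $s$, and
put $v:=v_{\Delta(M)}$. Multiply the sections given by Lemma \ref{isolate} by the
$\theta_\beta$, $\beta\in\{0,1\}^k$. We see that $\Delta(M)$ contains
$(\gamma+[0,1]^k)\times\{j\}$ for every $(\gamma,j)\in S(s)$. Therefore
$$v(0)\ge\rho\qquad\text{and}\qquad\sum_{j\ge1}v(j)\ge\rho.$$
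Wherever the largest $v(j)$ lies, Lemma \ref{logc}(1) gives
$\vol_{\bR^n}\Delta(M)\ge\rho$. This proves (\ref{goal}) and the theorem.
\end{proof}

\section{\bf Proof of the main theorem}

From now on $X$ is of general type and $A$ is simple. We keep the notation of \ref{fib}.

\begin{setup}\label{red1}{\bf Reduction to the case $Y=A$.}
Apply Kawamata's structure theorem (Theorem 13 of \cite{Ka1}) to the Stein factorization
of $a$. Since $A$ is simple, either $Y$ is of general type, or $Y$ is birational to an
\'etale cover of $A$.

In the first case $\vol(Y)\ge2\,k!$ by Jiang's theorem \cite{Jia}. Kawamata's product
formula \cite{Ka2}, for fibrations whose base and fibre are of general type, gives
$$\frac{\vol(X)}{n!}\ge\frac{\vol(Y)}{k!}\cdot(2g-2)\ge4.$$
In the second case the cover is trivial, by the universal property of $a$. So we may
assume that $Y=A$, $f=a$ and $q=k$.
\end{setup}

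\begin{setup}\label{red2}{\bf Reduction to an M-regular direct image.}
Set $\cF:=a_*\omega_X$. It is torsion free of rank $g$. Recall that a sheaf $\mathcal M$
on $A$ is {\it M-regular} if the locus
$V^i(\mathcal M):=\{P\in\hA: H^i(\mathcal M\otimes P)\ne0\}$ has codimension greater than
$i$ for every $i>0$. A nonzero M-regular sheaf has positive Euler characteristic. It is
generated by the sheaves $H^0(\mathcal M\otimes P)\otimes P^{-1}$, where $P$ runs through
any dense open subset of $\hA$ (Pareschi-Popa \cite{PP1}).

Since $A$ is simple, the Chen-Jiang decomposition \cite{CJ,PPS} reads
$$\cF=\mathcal M\oplus Q_1\oplus\dots\oplus Q_c,$$
where $\mathcal M$ is M-regular or zero and the $Q_i$ are torsion line bundles. By
Koll\'ar \cite{Kol} one has $Ra_*\omega_X\cong\cF\oplus\cO_A[-1]$. Hence
$$\chi(\omega_X)=\chi(\mathcal M)=h^0_a(K_X).$$

We have $\mathcal M\ne0$. To see this, let $\Gamma\subset A$ be a general complete
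intersection curve ($\Gamma=A$ if $k=1$), and let $S:=a^{-1}(\Gamma)$. Then
$\omega_{S/\Gamma}=\omega_X|_S$ is big, and its direct image is $\cF|_\Gamma$. If
$\mathcal M=0$, this direct image has degree 0. The relatively minimal model of
$S\to\Gamma$ is then locally trivial (Theorem III.18.2 of \cite{BHPV}), which contradicts
the bigness of $\omega_{S/\Gamma}$. Thus $\chi(\omega_X)\ge1$.

Suppose $c>0$. Let $a':X'\to A'$ be the base change by an isogeny which trivializes $Q_1$.
Then
$$q(X')=h^k(\omega_{X'})=h^k(a'_*\omega_{X'})+h^{k-1}(\cO_{A'})\ge1+k.$$
So the Albanese map of $X'$ does not factor through $A'$, and it does not contract the
general fibre of $a'$. Hence $X'$ has maximal Albanese dimension. The Severi inequality of
Barja \cite{Bar} and Zhang \cite{Zh1} gives $\vol(X')\ge2\,n!\,\chi(\omega_{X'})$. Dividing
by the degree of the cover, we get $\vol(X)\ge2\,n!$.

We may therefore assume that $\cF$ is M-regular. Then $K_X$ moves on the Albanese fibres,
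since the space spanned in Definition \ref{moves} is all of $H^0(C,K_C)$.
\end{setup}

If $\chi(\omega_X)\ge2$, Theorem \ref{Key} gives $\vol(X)\ge n!$. So Theorem \ref{main}
follows from the next proposition. We study the rank one Fourier-Mukai transform of $\cF$,
as was done in \cite{BLNP} for varieties of maximal Albanese dimension.

\begin{prop}\label{one} In the situation of \ref{red2}, assume that $\cF$ is M-regular and
that $\chi(\omega_X)=1$. Then there is an integer $\ell\ge0$ such that
$$\vol(X)\ge n!\cdot\frac{2g-2+(n-1)\ell}{g+\ell}.$$
In particular $\vol(X)\ge n!$.
\end{prop}

\begin{proof}
Let $\FM$ be the symmetric Fourier-Mukai transform \cite{Sch}, that is, Grothendieck duality
followed by Mukai's functor. It is an exact contravariant equivalence between the derived
categories of $A$ and $\hA$, and applying it twice gives the identity. It sends the structure
sheaf of a point to a numerically trivial line bundle.

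As $\cF$ is M-regular, $\FM(\cF)$ is a torsion free sheaf of rank $\chi(\cF)=1$ (see
\cite{PP3}). It is locally free outside $\pm\bigcup_{i>0}V^i(\cF)$. The sets $V^i(\cF)$ are
finite unions of translates of abelian subvarieties (\cite{GL}, see also \cite{PPS}). For
$i>0$ they are proper subsets of the simple abelian variety $\hA$, so they are finite. Thus
$$\FM(\cF)=\Theta\otimes I_W,$$
where $\Theta$ is a line bundle and $W\subset\hA$ is a finite subscheme. Let $\ell$ be its
length.

Apply $\FM$ to $0\to\Theta\otimes I_W\to\Theta\to\cO_W\to0$. We find that
$\cE:=\FM(\Theta)$ is a sheaf and that there is an exact sequence
$$0\longrightarrow\mathcal U\longrightarrow\cE\longrightarrow\cF\longrightarrow0.$$
Here $\mathcal U$ is an iterated extension of $\ell$ numerically trivial line bundles. So
$\cE$ has rank $r:=g+\ell$. This means that a general numerically trivial twist of $\Theta$
has $r$ independent sections and no higher cohomology. Hence $\Theta$ is ample and
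$\Theta^k=k!\,r$. By Mukai (Proposition 3.11 of \cite{Muk}) there is an isogeny
$\phi:\hA\to A$ of degree $r^2$ with $\phi^*\cE\cong\Theta_1^{\oplus r}$, where
$\Theta_1\equiv\Theta$.

Let $a':X'\to\hA$ be the base change of $a$ by $\phi$, and put $\Lambda:={a'}^*\Theta_1$. The
sheaf
$$\cG:=\phi^*\cF\otimes\Theta_1^{-1}=a'_*\cO(K_{X'}-\Lambda)$$
is globally generated, and $c_1(\cG)\equiv r\Theta-g\Theta=\ell\Theta$. After blowing up $X'$
we may assume that the movable part $|M'|$ of $|K_{X'}-\Lambda|$ is base point free. Then
$\cO(M')$ is the image of ${a'}^*\cG$, and $M'\cdot C=2g-2$. As $M'$ and $\Lambda$ are nef,
\begin{equation}\label{binom}
r^2\vol(X)\ge(M'+\Lambda)^n\ge n(2g-2)\Theta^k+\binom n2{M'}^2\cdot\Lambda^{k-1}.
\end{equation}

We estimate the last term by Xiao's method \cite{Xiao}. Let $\Gamma$ be the intersection of
$k-1$ general members of $|3\Theta_1|$, and let $S$ be its preimage in $X'$. Let
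$\cG_1\subset\dots\subset\cG_m=\cG|_\Gamma$ be the Harder-Narasimhan filtration. Write $r_i$
for the rank of $\cG_i$ and $\mu_i$ for the slope of $\cG_i/\cG_{i-1}$. Global generation
gives $\mu_1>\dots>\mu_m\ge0$. After blowing up $S$, the images of the pull-backs of the
$\cG_i$ are line bundles
$$M_1\le\dots\le M_m=M'|_S.$$
Put $M_{m+1}:=M_m$ and $\mu_{m+1}:=0$. The minimal slope of $\cG_i$ is $\mu_i$, so each
$N_i:=M_i-\mu_iC$ is nef. Set $d_i:=M_i\cdot C$. For $1\le i\le m$, Clifford's theorem gives
$d_i\ge2r_i-2$, and we have $d_{i+1}\ge2$. Hence
\begin{align*}
N_{i+1}^2-N_i^2&=(N_{i+1}+N_i)\cdot(N_{i+1}-N_i)\\
&\ge(d_i+d_{i+1})(\mu_i-\mu_{i+1})\ge2r_i(\mu_i-\mu_{i+1}).
\end{align*}
Summing over $i$, we get $(M'|_S)^2\ge2\deg(\cG|_\Gamma)$. This says
${M'}^2\cdot\Lambda^{k-1}\ge2\ell\,\Theta^k$. Now (\ref{binom}) becomes
$$r^2\vol(X)\ge n(2g-2+k\ell)\,k!\,r,$$
which is the asserted inequality. The fraction is at least 1 because $g\ge2$ and $n\ge2$.
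\end{proof}

\begin{setup}\label{verify}{\bf Verification of Example \ref{ex}.}
The group $K$ acts freely on $T\times\bP^1$, and it acts faithfully on $\bP^1=|\Theta|$. The
quotient $Z$ is a $\bP^1$-bundle over $T/K$. The universal divisor of $|\Theta|$ is
$K$-stable, so $\Theta\boxtimes\cO(1)$ descends to an ample line bundle $\mathcal H$ on $Z$.
One has
$$\mathcal H^n=\frac{n\,\Theta^k}4=\frac{n!}2.$$
Set $\mathcal L:=\mathcal H-K_Z$. Its pull-back is $\Theta\boxtimes\cO(3)$.

We check that $|2\mathcal L|$ is base point free. Linearize $\cO(6)=\omega_{\bP^1}^{-3}$ in
the natural way, and linearize $2\Theta$ so that the product descends to $2\mathcal L$. Let
$(x,p)\in T\times\bP^1$. The stabilizer $K_p$ of $p$ has order at most 2. There is a
$K_p$-eigenvector $u\in H^0(\cO(6))$ which is nonzero at $p$ and vanishes at the other points
of the orbit $Kp$. As $K_p$ is cyclic, $\Theta$ descends to an ample bundle $\Theta'$ on
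$T/K_p$. Each $K_p$-eigenspace of $H^0(2\Theta)$ is the space of sections of a line bundle on
$T/K_p$ numerically equivalent to $2\Theta'$. So it is base point free. Hence there is
$u'\in H^0(2\Theta)$ with $u'(x)\ne0$ such that $u'\otimes u$ is $K_p$-invariant. The sum of
the translates of $u'\otimes u$ under $K/K_p$ is $K$-invariant, and exactly one summand is
nonzero at $(x,p)$.

By Bertini's theorem the double cover $X\to Z$ is smooth. Its canonical bundle is the
pull-back of $K_Z+\mathcal L=\mathcal H$. So $K_X$ is ample and $K_X^n=n!$. A general fibre of
$X\to T/K$ is a double cover of $\bP^1$ branched at six points. Kodaira vanishing gives
$h^1(Z,-\mathcal L)=0$, so $q(X)=q(Z)=k$. Since its fibres are connected, $X\to T/K$ is the
Albanese map.
\end{setup}

\begin{setup}\label{final}{\bf Final remarks.}
Simplicity of $A$ was used in \ref{red1}, in the shape of the decomposition in \ref{red2}, and
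for the finiteness of $W$ in Proposition \ref{one}. For a general Albanese variety,
$a_*\omega_X$ may have summands pulled back from proper quotients of $A$ of positive dimension.
Then $K_X$ need not move on the Albanese fibres, and Corollary \ref{cor} may not apply. We do
not know whether $\vol(X)\ge n!$ holds for all varieties of general type of Albanese fibre
dimension one.
\end{setup}

\begin{thebibliography}{99}

\bibitem{Bar} M. A. Barja, {\em Generalized Clifford-Severi inequality and the volume of irregular varieties}, Duke Math. J. {\bf 164} (2015).

\bibitem{BLNP} M. A. Barja, M. Lahoz, J. C. Naranjo and G. Pareschi, {\em On the bicanonical map of irregular varieties}, J. Algebraic Geom. {\bf 21} (2012).

\bibitem{BPS} M. A. Barja, R. Pardini and L. Stoppino, {\em Linear systems on irregular varieties}, J. Inst. Math. Jussieu {\bf 19} (2020).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, {\em Compact complex surfaces}, 2nd edition, Springer, 2004.

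\bibitem{Bom} E. Bombieri, {\em Canonical models of surfaces of general type}, Publ. Math. IH\'ES {\bf 42} (1973).

\bibitem{Bou} S. Boucksom, {\em Corps d'Okounkov}, S\'eminaire Bourbaki, Ast\'erisque {\bf 361} (2014).

\bibitem{Cat} F. Catanese, {\em On a class of surfaces of general type}, in: Algebraic Surfaces (C.I.M.E. 1977), Liguori, 1981.

\bibitem{CJ} J. A. Chen and Z. Jiang, {\em Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. {\bf 736} (2018).

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, {\em Local positivity of ample line bundles}, J. Differential Geom. {\bf 42} (1995).

\bibitem{GL} M. Green and R. Lazarsfeld, {\em Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. {\bf 4} (1991).

\bibitem{HM} C. D. Hacon and J. M$^{\rm c}$Kernan, {\em Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. {\bf 166} (2006).

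\bibitem{Jia} Z. Jiang, {\em On Severi type inequalities}, Math. Ann. {\bf 379} (2021); arXiv:1901.11207.

\bibitem{KK} K. Kaveh and A. G. Khovanskii, {\em Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. {\bf 176} (2012).

\bibitem{Ka1} Y. Kawamata, {\em Characterization of abelian varieties}, Compositio Math. {\bf 43} (1981).

\bibitem{Ka2} Y. Kawamata, {\em A product formula for volumes of varieties}, appendix to D.-Q. Zhang, {\em Small bound for birational automorphism groups of algebraic varieties}, Math. Ann. {\bf 339} (2007).

\bibitem{Kol} J. Koll\'ar, {\em Higher direct images of dualizing sheaves I, II}, Ann. of Math. {\bf 123} and {\bf 124} (1986).

\bibitem{LM} R. Lazarsfeld and M. Musta\c t\u a, {\em Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009).

\bibitem{Muk} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981).

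\bibitem{Par} R. Pardini, {\em The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. {\bf 159} (2005).

\bibitem{PP1} G. Pareschi and M. Popa, {\em Regularity on abelian varieties I}, J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem{PP3} G. Pareschi and M. Popa, {\em Regularity on abelian varieties III: relationship with generic vanishing and applications}, Clay Math. Proc. {\bf 14} (2011).

\bibitem{PPS} G. Pareschi, M. Popa and C. Schnell, {\em Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. {\bf 21} (2017).

\bibitem{Sch} C. Schnell, {\em The Fourier-Mukai transform made easy}, Pure Appl. Math. Q. {\bf 18} (2022).

\bibitem{Tak} S. Takayama, {\em Pluricanonical systems on algebraic varieties of general type}, Invent. Math. {\bf 165} (2006).

\bibitem{Ts} H. Tsuji, {\em Pluricanonical systems of projective varieties of general type I, II}, Osaka J. Math. {\bf 43} (2006) and {\bf 44} (2007).

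\bibitem{Xiao} G. Xiao, {\em Fibered algebraic surfaces with low slope}, Math. Ann. {\bf 276} (1987).

\bibitem{Zh1} T. Zhang, {\em Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. {\bf 359} (2014).

\bibitem{Zh2} T. Zhang, {\em Relative Clifford inequality for varieties fibered by curves}, arXiv:1706.06523.

\end{thebibliography}
\end{document}
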